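\documentclass{amsart}
\usepackage{amssymb,enumerate}

\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Epi}{Epi}

\begin{document}

\title[Growth Sequences and Finite Images]
{Growth Sequences and Finite Images of Finitely Generated Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated group and let $d(G^n)$ be the least
number of generators of its $n$th direct power.  We prove that if $G$
has a nontrivial finite image, then it has a finite image $B$ such
that $d(G^n)=d(B^n)$ for all large $n$.  This settles a problem going
back to Stewart and Wiegold, and gives an exact formula for $d(G^n)$
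when $n$ is large.  For example, $(A_5*A_5)^n$ eventually needs
exactly as many generators as $A_5^{122n}$.  If $G$ has no nontrivial
finite image, we prove that $d(G^n)=O(\log n/\log\log n)$.  We do not
decide whether $d(G^n)$ must be bounded in this second case.
\end{abstract}

\maketitle

\section{Introduction} \label{Sintro}

Write $d(G)$ for the smallest size of a generating set of the finitely
generated group $G$, and $G^n$ for the direct product of $n$ copies of
$G$.  The \emph{growth sequence} of $G$ is
\[
d(G),\ d(G^2),\ d(G^3),\ \dots .
\]
By an \emph{image} of $G$ we mean a quotient group.  Each finite image
$B$ supplies a lower bound $d(G^n)\ge d(B^n)$, and the growth
sequences of finite groups are well understood.  For $n=1$ these
bounds can all be far from the truth.  The problem we address is
whether one of them becomes exact when $n$ is large.

The difficulty is that a generating set of $G^n$ has to distinguish
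the $n$ coordinates in every simple image of $G$, and there may be
uncountably many such images, nearly all of them infinite.  We shall
see that for a perfect group only the smallest simple images matter in
the end, provided that these are finite.  The theorems are stated in
\S\ref{Sreview}, following an account of earlier work.  Here are two
things that they imply.

\begin{Prop} \label{PA5}
Let $G=A_5*A_5$ be the free product of two alternating groups of
degree $5$.  Then $d(G^n)=d(A_5^{122n})$ for all sufficiently
large $n$.
\end{Prop}

\begin{Prop} \label{Plimit}
Let $G$ be a finitely generated perfect group.  Then $d(G^n)/\log n$
converges.  The limit is $0$ if $G$ has no nontrivial finite image.
Otherwise it is $1/\log s$, where $s$ is the least order of such an
image.
\end{Prop}

\section{Background and Main Results} \label{Sreview}

P.~Hall \cite{Hall} determined the growth sequence of a finite
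nonabelian simple group in terms of the number of its generating
tuples.  Arbitrary finite groups were treated in a series of papers
beginning with Wiegold's \cite{Wiegold} and ending with
\cite{MeierWiegold}.  If the finite group $B$ is not perfect, then
$d(B^n)=n\,d(B/B')$ for large $n$.  If it is perfect and nontrivial,
then $d(B^n)$ is asymptotic to $\log n/\log s$, where $s$ is the least
order of a simple image.

The study of infinite groups was begun by Wiegold and Wilson
\cite{WiegoldWilson} and continued by Stewart and Wiegold
\cite{StewartWiegold}.  Imperfect groups again have linear growth
sequences.  For perfect groups there is a logarithmic upper bound, and
for infinite simple groups the sequence is bounded.  Stewart and
Wiegold raised the question of how far the growth sequence of a
perfect group is governed by its finite images.  Taking this up,
Erfanian \cite{Erfanian} showed that if there are nontrivial finite
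images, then one of them has a growth sequence which eventually
dominates those of all the others.  That comparison is among finite
groups only, and leaves open whether $G^n$ can need more generators
than each of its finite images for infinitely many $n$.  Our first
theorem says that it cannot.

\begin{Thm} \label{Tmain}
Let $G$ be a finitely generated group with a nontrivial finite image.
Then $G$ has a finite image $B$ such that $d(G^n)=d(B^n)$ for all
sufficiently large $n$.
\end{Thm}

Thus \emph{two finitely generated groups with the same nontrivial
profinite completion have the same growth sequence from some point
on}.  The imperfect case of Theorem \ref{Tmain} belongs to the earlier
theory \cite{WiegoldWilson,StewartWiegold}, and we include a short
proof only for completeness.  In the perfect case we prove more.  Let
$F_m$ be the free group of rank $m$ and let $\Epi(G,S)$ be the set of
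epimorphisms from $G$ to $S$.

\begin{Thm} \label{Tperfect}
Let $G$ be a perfect group on $d$ generators which has a nontrivial
finite image, and let $s$ be the least order of such an image.  Let
$R$ be the intersection of the normal subgroups of index $s$ and put
$B=G/R$.  There is an integer $m_0$, depending only on $d$ and $s$,
with the following properties.
\begin{enumerate}[\normalfont(a)]
\item
For all $m\ge m_0$ and all $n$, every generating $m$-tuple of $B^n$
lifts to a generating $m$-tuple of $G^n$.  Hence
\[
d(B^n)\le d(G^n)\le\max\{d(B^n),m_0\}.
\]
\item
If $n\ge s^{m_0}$, then $d(G^n)=d(B^n)$, and this is the least $m$
such that
\[
n\,|\Epi(G,S)|\le|\Epi(F_m,S)|
\]
for every simple group $S$ of order $s$.
\end{enumerate}
\end{Thm}

Part (a) resembles Gasch\"utz's lemma \cite{Gaschutz} on lifting
generators over a finite normal subgroup, but here the kernel $R^n$ is
usually infinite.  The dependence of $m_0$ on $d$ cannot be removed.
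Indeed if $G=A_5*H$ and $H$ has no nontrivial finite image, then
$B=A_5$, whereas $d(G)=2+d(H)$ by Gru\v sko's theorem.

For the groups not covered by Theorem \ref{Tmain}, the same method
improves the order of magnitude of the logarithmic bound.

\begin{Thm} \label{Tnofinite}
There is an absolute constant $C_0$ such that, if $G$ is a group on
$d$ generators with no nontrivial finite image, then
\[
d(G^n)\le C_0\,\frac{\log n}{\log\log n}
\]
for all $n$ exceeding a bound that depends only on $d$.
\end{Thm}

So \emph{the growth sequence of a finitely generated group either
agrees eventually with that of a nontrivial finite image, or is
$O(\log n/\log\log n)$}.  We do not claim that the last estimate is
sharp.  In particular we leave open the older question whether a group
without nontrivial finite images can have an unbounded growth
sequence; see \cite{WiegoldWilson}, and \cite{Wise} for examples and a
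related conjecture on hyperbolic groups.

Theorems \ref{Tperfect} and \ref{Tnofinite} both come from Theorem
\ref{Tlift}, in which generators of $(G/R)^n$ are lifted at random,
one coordinate of $G^n$ at a time.  The random choices are made from a
fixed finite family of elements.  However many simple images there
are, they can partition this family in only finitely many ways, and so
they can all be dealt with at once.  We need a family that is well
spread in all the relevant images, and for Theorem \ref{Tnofinite} it
must also be small.  We obtain one by adapting the derandomised
squaring of Rozenman and Vadhan \cite{RozenmanVadhan} to infinite
groups.  This construction is independent of the rest of the paper and
is given in the Appendix.

\section{Preliminaries} \label{Sprelim}

Simple groups are nontrivial, and may be abelian or infinite.  We put
$1/|H|=0$ when $H$ is infinite.  The terms of the lower central series
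are $\gamma_1(G)=G$, $\gamma_2(G)=G'$, and so on.  Homomorphisms are
applied to tuples entry by entry.  We regard an $m$-tuple of elements
of $G^n$ as an $n\times m$ matrix over $G$ whose \emph{columns} are the
given elements.  Its \emph{rows} are then $m$-tuples in $G$.

\begin{Def} \label{Dclash}
Two generating $m$-tuples $u,u'$ of $G$ \emph{clash in} the simple
group $S$ if there are $\theta,\theta'\in\Epi(G,S)$ with
$\theta(u)=\theta'(u')$.  They \emph{clash} if they do so in some
simple group.
\end{Def}

The following criterion is a standard fact about subdirect products.

\begin{Lem} \label{Lcriterion}
The columns of an $n\times m$ matrix over $G$ generate $G^n$ if and
only if they generate $G^n$ modulo $(G')^n$, each row generates $G$,
and no two rows clash.
\end{Lem}
\begin{proof}
The first two conditions are plainly necessary.  If rows $i$ and $j$
clash by way of $\theta,\theta'$, then
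$(g_1,\dots,g_n)\mapsto(\theta(g_i),\theta'(g_j))$ maps $G^n$ onto
$S\times S$ and sends every column into the diagonal.  So the third is
necessary too.

Suppose that the three conditions hold and that $n\ge2$.  Row $i$
defines an epimorphism $\pi_i\colon F_m\to G$; let $K_i$ be its
kernel.  If $i\ne j$ and $K_iK_j\ne F_m$, then $K_iK_j$ lies in a
maximal normal subgroup $L$ of the finitely generated group $F_m$, and
rows $i,j$ clash in $F_m/L$.  Therefore $\pi_i(K_j)=G$ whenever
$i\ne j$.  The left-normed commutator of the $n-1$ subgroups $K_j$
with $j\ne i$ is contained in each of them, and $\pi_i$ maps it onto
$\gamma_{n-1}(G)$.  It follows that the subgroup $H$ generated by the
columns contains $\gamma_{n-1}(G)^n=\gamma_{n-1}(G^n)$.  A subgroup of
a nilpotent group that maps onto the abelianisation is the whole
group.  Hence $H=G^n$.
\end{proof}

The next lemma shows that a single row can be made to generate by
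choosing the lifts of boundedly many entries.

\begin{Lem} \label{Lrow}
Let $R$ be a normal subgroup of finite index $q$ in $G$, generated by
$r_1,\dots,r_e$, and put $c=e+\lfloor\log_2q\rfloor$.  If $m\ge c$ and
$(v_1,\dots,v_m)$ generates $G/R$, then there are a set $J$ of at most
$c$ indices and lifts $u_k\in G$ of the $v_k$, for $k\in J$, which
generate $G$.
\end{Lem}
\begin{proof}
By Lagrange's theorem, some $\lfloor\log_2q\rfloor$ or fewer of the
$v_k$ generate $G/R$.  Lift these arbitrarily and let $L$ be the
subgroup that the lifts generate, so that $LR=G$.  Take $e$ further
indices $k_1,\dots,k_e$, choose $l_t\in L$ mapping to $v_{k_t}$, and
put $u_{k_t}=l_tr_t$.  The chosen lifts generate a subgroup containing
both $L$ and $R$.
\end{proof}

A \emph{family} $(b_\iota)_{\iota\in I}$ of group elements is always
finite and nonempty, and may have repetitions.  Its size is $|I|$.

\begin{Def} \label{Dspread}
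The family $(b_\iota)_{\iota\in I}$ in $G$ is
\emph{$\varepsilon$-spread under} a homomorphism $\theta\colon G\to H$
if, for each $h\in H$, there are at most $\varepsilon|I|$ indices
$\iota$ with $\theta(b_\iota)=h$.
\end{Def}

\begin{Prop} \label{Pspread}
There is an absolute constant $C\ge1$ such that, for all integers
$d\ge1$ and $K\ge2$, some family in $F_d$ of size at most $(dK)^C$ is
$(1/|H|+1/K)$-spread under every epimorphism from $F_d$ to any group
$H$.
\end{Prop}

This is the result proved in the Appendix.

\section{The Lifting Theorem} \label{Slift}

\begin{Thm} \label{Tlift}
Let $G$ be a perfect group, let $R$ be a normal subgroup of finite
index $q$ generated by $e$ elements, and put
$c=e+\lfloor\log_2q\rfloor$.  Let $(b_\iota)_{\iota\in I}$ be a family
in $R$ and let $0<\varepsilon<1$.  Assume that each simple image $S$
of $G$ satisfies one of the following:
\begin{enumerate}[\normalfont(s1)]
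\item
every epimorphism $G\to S$ is trivial on $R$;
\item
the family is $\varepsilon$-spread under every epimorphism $G\to S$.
\end{enumerate}
Put $a=2q|I|$.  If $m\ge2c$ and
\begin{equation} \label{Ecount}
n\,a^a\,\varepsilon^{m-2c}\le1,
\end{equation}
then every generating $m$-tuple of $(G/R)^n$ lifts to a generating
$m$-tuple of $G^n$.
\end{Thm}
\begin{proof}
Write $Q=G/R$ and fix a set-theoretic section $\sigma\colon Q\to G$.
Let $(v_{ik})$ be an $n\times m$ matrix whose columns generate $Q^n$.
Each of its rows generates $Q$.  So by Lemma \ref{Lrow} we may choose,
for each $i$, a set $J_i$ of at most $c$ column indices and lifts
$u_{ik}$ of $v_{ik}$, for $k\in J_i$, which generate $G$.  The other
entries will have the form
\[
u_{ik}=\sigma(v_{ik})\,b_{\iota(i,k)}\qquad(k\notin J_i),
\]
with indices $\iota(i,k)\in I$ still to be chosen.  Whatever the
choice, $(u_{ik})$ lifts $(v_{ik})$ and each of its rows generates
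$G$.  As $G$ is perfect, Lemma \ref{Lcriterion} leaves us only to
arrange that no two rows clash.  A clash in a group satisfying (s1)
would give a clash between two rows of $(v_{ik})$, which that lemma
excludes.  We may therefore confine attention to groups satisfying
(s2).

Let $X=Q\times I\times\{1,2\}$, a set with $a$ elements.  If $S$
satisfies (s2) and $\theta,\theta'\in\Epi(G,S)$, define a map $X\to S$
by
\[
(g,\iota,1)\mapsto\theta\bigl(\sigma(g)b_\iota\bigr),\qquad
(g,\iota,2)\mapsto\theta'\bigl(\sigma(g)b_\iota\bigr).
\]
Call the partition of $X$ into the nonempty fibres of this map the
\emph{pattern} of $(\theta,\theta')$.  Let $\mathcal P$ be the set of
patterns that arise as $S$, $\theta$ and $\theta'$ vary.  Then
$|\mathcal P|\le a^a$.

Suppose that rows $1,\dots,i-1$ have been chosen, with no two
clashing.  Choose the indices $\iota(i,k)$, for $k\notin J_i$,
independently and uniformly from $I$.  For $j<i$ and $P\in\mathcal P$,
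let $E(j,P)$ be the event that
\[
\bigl(v_{ik},\iota(i,k),1\bigr)\quad\text{and}\quad
\bigl(v_{jk},\iota(j,k),2\bigr)
\]
lie in the same part of $P$ for every $k\notin J_i\cup J_j$.  If row
$i$ clashes with row $j$ by way of $\theta,\theta'$, then $E(j,P)$
occurs for the pattern $P$ of $(\theta,\theta')$.

To estimate the probability of $E(j,P)$, fix one pair
$(\theta,\theta')$ with pattern $P$.  The condition at $k$ reads
\[
\theta(b_{\iota(i,k)})
=\theta\bigl(\sigma(v_{ik})\bigr)^{-1}\theta'(u_{jk}).
\]
The right hand side is already determined, so by (s2) this holds with
probability at most $\varepsilon$.  There are at least $m-2c$ such
conditions and they are independent.  Hence the probability that some
$E(j,P)$ occurs is at most $(i-1)a^a\varepsilon^{m-2c}$, which is less
than $1$ by \eqref{Ecount}.  Thus row $i$ can be chosen so as to clash
with no earlier row, and the theorem follows by induction on $i$.
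\end{proof}

\section{Groups with Finite Images} \label{Sfinite}

We shall use the following observation of Hall \cite{Hall}.  If
$N_1,\dots,N_t$ are distinct normal subgroups of a group $H$ with
nonabelian simple quotients, then
$H/\bigcap_iN_i\cong\prod_iH/N_i$.  Consequently, if $H$ is finitely
generated and $\mathcal S$ is a finite set of pairwise non-isomorphic
finite nonabelian simple groups, then the largest image of $H$ that is
a direct product of groups from $\mathcal S$ is
\begin{equation} \label{EHall}
\prod_{S\in\mathcal S}S^{\,|\Epi(H,S)|/|\Aut S|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tperfect}]
Every image of $G$ of order $s$ is simple, by the minimality of $s$,
and nonabelian, because $G$ is perfect.  There are at most $(s!)^d$
normal subgroups of index $s$.  So $B$ is a direct product of
nonabelian simple groups of order $s$, and $q=|B|$ is bounded in terms
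of $d$ and $s$.  By Schreier's formula there is an epimorphism
$F_e\to R$ with $e=dq$.  Apply Proposition \ref{Pspread} to $F_e$ with
$K=2s(s+1)$, and let $(b_\iota)_{\iota\in I}$ be the image in $R$ of
the resulting family.  Put
\[
\varepsilon=\frac1{s+1}+\frac1K,\qquad\text{so that}\qquad
s\varepsilon=\frac{2s+1}{2s+2}<1.
\]

Let $S$ be a simple image of $G$.  If $|S|=s$, then (s1) holds by the
definition of $R$.  Otherwise $|S|\ge s+1$, and $S$ is not an image of
$B$.  For any $\theta\in\Epi(G,S)$ the normal subgroup $\theta(R)$ is
then nontrivial, so it equals $S$.  Thus the composite $F_e\to R\to S$
is onto, and (s2) holds.

The numbers $a$ and $c$ of Theorem \ref{Tlift} are bounded in terms of
$d$ and $s$.  We can therefore choose $m_0\ge2c$, depending only on
$d$ and $s$, such that
\[
a^a\varepsilon^{-2c}(s\varepsilon)^m\le1
\qquad\text{for all }m\ge m_0.
\]
Suppose $B^n$ is generated by $m$ elements.  Then so is $S^n$ for some
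simple group $S$ of order $s$.  The $n$ rows of a generating matrix
for $S^n$ are distinct, whence
\begin{equation} \label{Elower}
n\le s^m.
\end{equation}
If $m\ge m_0$, this gives \eqref{Ecount}, and Theorem \ref{Tlift}
proves (a).

If $n\ge s^{m_0}$, then $d(B^n)\ge m_0$ by \eqref{Elower}, so (a)
gives $d(G^n)=d(B^n)$.  Now apply \eqref{EHall} to both $G$ and $F_m$,
with $\mathcal S$ representing the simple groups of order $s$.  It
shows that $B^n$ is an image of $F_m$ precisely when
$n|\Epi(G,S)|\le|\Epi(F_m,S)|$ for all $S\in\mathcal S$.  This
proves (b).
\end{proof}

\begin{Cor} \label{Clog}
With $G$, $d$, $s$ and $m_0$ as in Theorem \ref{Tperfect},
\[
\log_sn\le d(G^n)\le\lceil\log_sn\rceil+2d
\qquad\text{for all }n\ge s^{m_0}.
\]
\end{Cor}
\begin{proof}
The lower bound follows from \eqref{Elower}.  If $S$ is an image of
$G$ of order $s$, then $|\Epi(G,S)|\le s^d$.  Also $S$ can be
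generated by $d$ elements, so $|\Epi(F_m,S)|\ge s^{m-d}$ for $m\ge d$.
Now use Theorem \ref{Tperfect}(b).
\end{proof}

The formula is particularly easy to evaluate for a free product
$G=G_1*\dots*G_r$ of finitely generated perfect groups, at least one
of which has a nontrivial finite image.  Here $s$ is the least order
of a nontrivial finite image of any factor.  If $|S|=s$, then every
nontrivial homomorphism $G_i\to S$ is onto, and so
\[
|\Epi(G,S)|=\prod_{i=1}^r\bigl(1+|\Epi(G_i,S)|\bigr)-1.
\]
For $G=A_5*A_5$ we have $s=60$ and
$|\Epi(G,A_5)|=121^2-1=122\cdot120$.  By \eqref{EHall} the group $B$
is $A_5^{122}$, and this proves Proposition \ref{PA5}.

It remains to consider imperfect groups, where no random choices are
needed.

\begin{Lem} \label{Limperfect}
Let $G$ be an imperfect group on $d$ generators and let
$\beta=d(G/G')$.  Then $d(G^n)\le\beta n$ for all $n\ge2^{2d+1}$.
\end{Lem}
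\begin{proof}
Let $a_1,\dots,a_\beta$ generate $G$ modulo $G'$.  Multiplying the $d$
generators of $G$ by suitable words in the $a_k$, we obtain
$y_1,\dots,y_d\in G'$ which together with the $a_k$ generate $G$.
Divide $\beta n$ columns into $n$ blocks of length $\beta$, and index
both the rows and the blocks by $\mathbb Z/n\mathbb Z$.  In row $i$,
put $a_1,\dots,a_\beta$ in block $i+1$, put $y_k$ in the first place
of each of the blocks $i+2^k$ and $i+2^{d+k}$ for $1\le k\le d$, and
put $1$ everywhere else.

The integers $2^t-2^{t'}$, where $0\le t,t'\le2d$ and $t\ne t'$, are
distinct and nonzero, and they remain so modulo $n$.  Hence the blocks
used by one row are distinct, and two different rows use at most one
block in common.  Each row generates $G$, and the columns generate
$G^n$ modulo $(G')^n$.

Suppose rows $i\ne j$ clash by way of $\theta,\theta'$.  Each $y_k$
occurs in row $i$ in a block not used by row $j$, so $\theta(y_k)=1$.
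In the same way $\theta'(y_k)=1$.  Thus $\theta'$ kills all entries of
row $j$ outside block $j+1$.  Comparing the two rows in block $i+1$,
we find that $\theta$ kills every $a_k$ as well.  This is impossible,
as $\theta$ is onto.  The result now follows from Lemma
\ref{Lcriterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
If $G$ is perfect, apply Theorem \ref{Tperfect}(b).  If not, then for
some prime $p$ the elementary abelian group $B$ of order $p^\beta$ is
an image of $G$, where $\beta=d(G/G')$.  We have
$\beta n=d(B^n)\le d(G^n)$, with equality for large $n$ by Lemma
\ref{Limperfect}.
\end{proof}

\section{Groups without Finite Images} \label{Sinfinite}

So far we have used only the finiteness of the family in Proposition
\ref{Pspread}.  We now let $K$ grow with $n$, and the size of the
family becomes important.

\begin{proof}[Proof of Theorem \ref{Tnofinite}]
The group $G$ is perfect and all its simple images are infinite.  Put
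\[
K=\bigl\lfloor(\log n)^{1/(2C)}/d\bigr\rfloor,
\]
with $C$ as in Proposition \ref{Pspread}.  Throughout we take $n$
large in terms of $d$.  In particular we may assume that $K\ge2$ and
$\log K\ge(\log\log n)/(3C)$.  The proposition gives a family in $G$
of size at most $\sqrt{\log n}$ which is $(1/K)$-spread under every
epimorphism onto a simple group.

Apply Theorem \ref{Tlift} with $R=G$, $q=1$, $c=e=d$ and
$\varepsilon=1/K$.  Here $a\le2\sqrt{\log n}$, so $a^a\le n$ for large
$n$.  Hence \eqref{Ecount} holds for
\[
m=2d+\Bigl\lceil\frac{2\log n}{\log K}\Bigr\rceil .
\]
The trivial group $(G/R)^n$ has a generating $m$-tuple, and therefore
\[
d(G^n)\le m\le 2d+1+6C\,\frac{\log n}{\log\log n}.
\]
So $C_0=7C$ will do.
\end{proof}

Proposition \ref{Plimit} follows from Theorem \ref{Tnofinite} and
Corollary \ref{Clog}.  Since imperfect groups have linear growth
sequences, we also see that \emph{a finitely generated group has no
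proper subgroup of finite index exactly when $d(G^n)=o(\log n)$}.
Bridson and Wilton \cite{BridsonWilton} proved that no algorithm
decides whether a finitely presented group has a proper subgroup of
finite index.  This gives

\begin{Cor} \label{Cundecidable}
No algorithm decides, from a finite presentation of $G$, whether
$d(G^n)=o(\log n)$.
\end{Cor}

\section{Appendix} \label{Sappendix}

We prove Proposition \ref{Pspread}.  A long random walk gives a well
spread family, but one whose size is exponential in the length of the
walk.  Following \cite{RozenmanVadhan}, we double the length
repeatedly, each time keeping only the products indexed by walks in an
expander graph.  In \cite{RozenmanVadhan} progress is measured by the
spectral gap of a finite graph.  An infinite group need not have such
a gap, so we measure instead how much of the spectrum lies near $1$.

Fix an epimorphism $\theta\colon F_d\to H$.  The families that we
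construct will not depend on it.  Let $F_d$ act on $\ell^2(H)$ by left
translation through $\theta$, and denote this representation by
$\lambda$.  Write $\delta_h$ for the standard basis vectors.  The von
Neumann algebra $\mathcal N$ generated by $\lambda(F_d)$ has the trace
$\tau(T)=\langle T\delta_1,\delta_1\rangle$, and this equals
$\langle T\delta_h,\delta_h\rangle$ for every $h\in H$.  The
\emph{operator of} a family $(b_\iota)_{\iota\in I}$ in $F_d$ is
\[
M=\frac1{|I|}\sum_{\iota\in I}\lambda(b_\iota).
\]
Thus $\|M\|\le1$, and $\langle M\delta_1,\delta_h\rangle$ is the
proportion of indices with $\theta(b_\iota)=h$.  For a self-adjoint
$T\in\mathcal N$, let $f_T(x)$ be the trace of its spectral projection
for the interval $(x,\infty)$.  This is a non-increasing function of
$x$.  Our first lemma is the familiar min-max principle.

\begin{Lem} \label{Lminmax}
If $T\le T'$ in $\mathcal N$, then $f_T(x)\le f_{T'}(x)$ for all $x$.
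\end{Lem}
\begin{proof}
Let $P$ be the spectral projection of $T$ for $(x,\infty)$ and $P'$
that of $T'$ for $(-\infty,x]$.  A unit vector $v$ in both ranges
would satisfy $x<\langle Tv,v\rangle\le\langle T'v,v\rangle\le x$.
So $P\wedge P'=0$, and $\tau(P)+\tau(P')=\tau(P\vee P')\le1$.
\end{proof}

Let $z_1,\dots,z_d$ be a basis of $F_d$.  Our initial family consists
of the $2d$ elements $z_k^{\pm1}$ and $2d$ copies of the identity.
Its operator $M_0$ satisfies $0\le M_0\le1$ and
\begin{equation} \label{Eenergy}
\langle(1-M_0)\phi,\phi\rangle
=\frac1{4d}\sum_{k=1}^d\|\lambda(z_k)\phi-\phi\|^2 .
\end{equation}
Estimates of the following kind are well known; see for instance
\cite{LyonsOveisGharan}.

\begin{Lem} \label{Lstart}
If $0<\gamma<1$, then $f_{M_0}(1-\gamma)\le1/|H|+8\sqrt{d\gamma}$.
\end{Lem}
\begin{proof}
By \eqref{Eenergy}, the vectors fixed by $M_0$ are the constant
functions in $\ell^2(H)$.  The projection onto them has trace $1/|H|$.
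Let $P$ be the spectral projection for the open interval
$(1-\gamma,1)$, and suppose that $t=\tau(P)$ is positive.  The
function $\phi=P\delta_1$ is real valued, and $\phi(1)=\|\phi\|^2=t$.
Hence $U=\{h\in H\mid\phi(h)>t/2\}$ contains $1$ and has at most $4/t$
elements.  Also $U\ne H$: this is clear if $H$ is infinite, and
otherwise $\phi$ has sum zero.

Take a shortest path from $1$ to $H\setminus U$ whose steps are left
multiplications by the $\theta(z_k)^{\pm1}$.  It has at most $4/t$
edges, all distinct, and $\phi$ falls by at least $t/2$ along it.  By
the Cauchy--Schwarz inequality, the squares of the increments of
$\phi$ along the path add up to at least $t^3/16$.  So
\eqref{Eenergy} gives
\[
t^3/16\le4d\,\langle(1-M_0)\phi,\phi\rangle\le4d\gamma t,
\]
whence $t\le8\sqrt{d\gamma}$.
\end{proof}

We need the following fact about expanders.  There is an integer $N_0$
such that for every $N\ge N_0$ there is a $16$-regular graph on $N$
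vertices whose adjacency matrix has norm at most $8$ on the vectors
with sum zero.  This follows from the theorem that, in even degree
$k$, the bound $2\sqrt{k-1}+\epsilon$ is attainable for every
$\epsilon>0$ and all large $N$ \cite{Alon}, since $2\sqrt{15}<8$.

\begin{Lem} \label{Lsquare}
Let $\eta=4^{-r}$, where $r$ is a positive integer.  From a family in
$F_d$ of size $N\ge N_0$ one can construct, without reference to
$\theta$, a family of size $N\eta^{-4}$ with the following property.
If the operator $M$ of the first family is positive semidefinite, then
so is the operator $\widetilde M$ of the second, and
\[
f_{\widetilde M}\bigl((1-\eta)x^2+\eta\bigr)\le f_M(x)
\qquad(0\le x\le1).
\]
\end{Lem}
\begin{proof}
Let the given family be $(b_\iota)_{\iota\in I}$, and take a graph as
above with vertex set $I$.  The new family has one member
$b_\iota^{-1}b_\kappa$ for each walk of length $2r$, where $\iota$ and
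$\kappa$ are the first and last vertices of the walk.  Its size is
$16^{2r}N=N\eta^{-4}$.

Let $A$ be the adjacency matrix, let $W=(A/16)^{2r}$, and let $E$ be
the $N\times N$ matrix with all entries $1/N$.  Comparing eigenvalues,
we have $0\le W\le(1-\eta)E+\eta$.  Define an isometry
$V\colon\ell^2(H)\to\ell^2(I)\otimes\ell^2(H)$ by
$V\phi=N^{-1/2}\bigl(\lambda(b_\iota)\phi\bigr)_{\iota\in I}$.  Then
\[
V^*(W\otimes1)V=\widetilde M
\qquad\text{and}\qquad
V^*(E\otimes1)V=M^*M=M^2 .
\]
Therefore $0\le\widetilde M\le(1-\eta)M^2+\eta$.  The function
$x\mapsto(1-\eta)x^2+\eta$ is strictly increasing on $[0,1]$, which
contains the spectrum of $M$.  So Lemma \ref{Lminmax} gives the stated
inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pspread}]
Say that a family \emph{has level} $x$ if, for every epimorphism
$\theta\colon F_d\to H$, its operator $M$ is positive semidefinite and
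\[
f_M(x)\le\frac1{|H|}+\frac1{2K}.
\]
It then has every level greater than $x$ as well.  Repeat each member
of the initial family $N_0$ times, which does not alter its operator.
By Lemma \ref{Lstart} we obtain a family of size $4dN_0$ and level
$1-1/(256dK^2)$.  We lower the level in two stages.

First apply Lemma \ref{Lsquare} repeatedly with $\eta=1/16$.  Each
step multiplies the size by $2^{16}$ and replaces the level $x$ by
$x'$, where
\[
1-x'=\tfrac{15}{16}(1+x)(1-x)\ge\tfrac{75}{64}(1-x)
\qquad\text{as long as }x\ge\tfrac14 .
\]
After $O(\log(dK))$ steps we reach level $1/4$, with a family whose
size is bounded by a fixed power of $dK$.

Next put $x_j=2^{-1-2^j}$, so that $x_0=1/4$ and $x_{j+1}=2x_j^2$.
Lemma \ref{Lsquare} with $\eta=x_j^2$ takes us from level $x_j$ to
level $x_{j+1}$, and multiplies the size by $2^{8(1+2^j)}$.  Let
$\rho\ge0$ be least such that $2^{2^\rho}\ge K$.  Then
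$2^{2^\rho}\le K^2$ and $x_\rho\le1/(2K)$.  So we reach level $1/(2K)$
at the cost of multiplying the size by
\[
2^{8(\rho+2^\rho-1)}\le2^{16\cdot2^\rho}\le K^{32}.
\]
The final family therefore has size at most $(dK)^C$ for an absolute
constant $C$.

Let $M$ be its operator for a given $\theta$.  Since $0\le M\le1$, the
Cauchy--Schwarz inequality and the spectral theorem give
\[
\langle M\delta_1,\delta_h\rangle\le\tau(M)
\le\frac1{2K}+f_M\Bigl(\frac1{2K}\Bigr)\le\frac1{|H|}+\frac1K
\]
for every $h\in H$.  Thus the family is $(1/|H|+1/K)$-spread under
$\theta$.
\end{proof}

\end{document}
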